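\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{notation}{Notation and Conventions}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\RP}{\mathrm{RP}}
\newcommand{\RPS}{\mathrm{RPS}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
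\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[A short construction of the Greenberg transform]{A short construction of the relatively perfect Greenberg transform and its cycle class map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bertapelle and Suzuki constructed a Greenberg transform over complete discrete valuation rings with imperfect residue field, and a cycle class map from the transform of a N\'eron model to relatively perfect nearby cycles. We give shorter and more elementary proofs of both theorems. Yoneda's lemma replaces the computations with Witt vectors, and the theory of relatively perfect group schemes is reduced to one proposition. The Bhatt--Gabber algebraization theorem, on which the construction depends, is proved directly by successive approximation.
\end{abstract}

\maketitle
\tableofcontents

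\section{Introduction}

\subsection{Aim of the paper}
Let $\cO_K$ be a complete discrete valuation ring whose residue field $k$ has characteristic $p>0$. For perfect $k$, Greenberg \cite{Gre61} realized the $\cO_K$-points of a scheme as the rational points of a $k$-scheme. Bertapelle and Suzuki \cite{BS24} extended this to the case $[k:k^p]<\infty$, using Kato's relatively perfect schemes. They went on to show that the Kummer map of a semi-abelian variety underlies a morphism of group schemes over $k$. We reprove their two main theorems, replacing three parts of the argument.

The first is the transform of the affine line. In \cite[Proposition 2.6, Lemma 5.1]{BS24} it is obtained at each finite level from base change and $\Tor$-vanishing results for Witt vectors. We lift one element, the generator of the free relatively perfect algebra. By Yoneda's lemma this gives a functorial system of digits, and so settles the infinite level at once.

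The second is the passage to non-affine schemes. There \cite{BS24} quotes the algebraization theorem of Bhatt and Gabber \cite[Theorem 4.1, Remark 4.6]{Bha16}. Its proof uses Tannaka duality for derived $\infty$-categories and Thomason's theorem on perfect complexes; see also \cite[Section 8]{BHL17}. Bhatt points out that he has no constructive proof, even for schemes, outside special cases \cite[Section 1.4]{Bha16}. We give an elementary proof for all schemes and all finitely generated ideals, which covers what is needed here. We know of no earlier proof of this kind.

The third is the stability of relative perfections of algebraic groups under kernels, cokernels and extensions. In \cite[Section 8]{BS24} this uses Perrin's approximation theorem for quasi-compact group schemes, the Deligne--Scholze resolution, and spectral sequences comparing $\Ext$ groups on three sites. We use only quotients of algebraic groups and the spreading out of one torsor.

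\subsection{Main results}
Let $K$ be a complete discrete valuation field with valuation ring $\cO_K$, uniformizer $\pi$ and residue field $k$ of characteristic $p>0$, where $[k:k^p]<\infty$. A $k$-scheme or $k$-algebra is \emph{relatively perfect} if its relative Frobenius is an isomorphism. The statements involve two constructions of Kato.
\begin{itemize}
\item A relatively perfect $k$-algebra $R$ has a \emph{canonical lifting} $h(R)$, the unique $\pi$-adically complete flat $\cO_K$-algebra with reduction $R$. Homomorphisms lift uniquely, so $h$ is a functor \cite[Lemma 1, Definition 1]{Kat82}.
\item A $k$-scheme $Y$ has a \emph{relative perfection} $Y^{\RP}\to Y$. This is an affine morphism from a relatively perfect scheme, bijective on points with values in relatively perfect schemes \cite[Section 1]{Kat86}.
\end{itemize}

\begin{theorem}[{\cite[Theorem 1.1]{BS24}}]\label{t.gr}
For every $\cO_K$-scheme $X$, the functor $F_X\colon R\mapsto X(h(R))$ on relatively perfect $k$-algebras is represented by a relatively perfect $k$-scheme $\Gr^{\RP}(X)$.
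\end{theorem}

A $k$-scheme is \emph{relatively perfectly smooth} if it has an open covering by relative perfections of smooth $k$-schemes. Write $k_{\RP}$ and $k_{\RPS}$ for the \'etale sites of relatively perfect and of relatively perfectly smooth $k$-schemes. Suppose that $K$ has characteristic $0$, and put $h(R)_K=h(R)\otimes_{\cO_K}K$. For a finite Galois module $N$ over $K$, the nearby cycle sheaf $R^m\Psi N\in\Ab(k_{\RPS})$ is the sheaf associated with
\[
R\longmapsto H^m(h(R)_K,N)
\]
\cite[Corollary 3.3]{KS19}. Fix a separable closure $k^{\sep}$, with corresponding unramified extension $K^{\ur}$ and completion $\hat K^{\ur}$.

\begin{theorem}[{\cite[Theorem 1.2]{BS24}}]\label{t.cl}
Suppose that $K$ has characteristic $0$. Let $G$ be a semi-abelian variety over $K$ and $\cG$ its N\'eron lft-model.
\begin{enumerate}
\item\label{i.rep} For every finite $p$-primary Galois module $N$ over $K$ and every $m\ge0$, an affine relatively perfectly smooth $k$-scheme represents $R^m\Psi N$.
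\item\label{i.map} There is a canonical homomorphism of relatively perfect $k$-group schemes
\[
\cl_p\colon\Gr^{\RP}(\cG)\longrightarrow R^1\Psi(T_pG):=\varprojlim_n R^1\Psi(G[p^n]).
\]
\item\label{i.pts} On $k^{\sep}$-points, $\cl_p$ is the Kummer map $G(\hat K^{\ur})\to H^1(\hat K^{\ur},T_pG)$ to continuous cohomology.
\item\label{i.imm} The induced homomorphism on the $p$-adic completion,
\[
\cl_p^\wedge\colon\varprojlim_n\Gr^{\RP}(\cG)/p^n\longrightarrow R^1\Psi(T_pG),
\]
is a closed immersion, and an isomorphism when $G$ is a torus.
\end{enumerate}
\end{theorem}

The quotients in \eqref{i.imm} are taken in $\Ab(k_{\RP})$; we will see that they are affine schemes.

Beyond Kato's two constructions, our proof of Theorem \ref{t.gr} uses only basic scheme theory. For Theorem \ref{t.cl} we use textbook facts on algebraic groups and N\'eron models, and two earlier results that are also inputs of \cite{BS24}. These are the Bloch--Kato filtration for the trivial module $\Z/p\Z$ (Theorem \ref{t.bk}) and the finite generation of component groups \cite{HN11}. No result of \cite{BS24} is used. We do not treat its supplementary constructions over general nilpotent thickenings or before relative perfection.

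Several ideas are borrowed. The approximation in Lemma \ref{l.cartan} is the method of Cartan and Kiehl, in the form used to glue finite modules in \cite[Section 2.7]{KL15}. The reduction to coverings by two sets is Quillen's \cite{Qui76}. That algebraization reduces to quasi-compact quasi-separated schemes is Gabber's observation. The description of extensions by torsors is Grothendieck's \cite[Expos\'e VII, Section 1]{SGA7}. Killing a non-smooth kernel by Weil restriction along Frobenius comes from the proof of \cite[Proposition 8.12]{BS24}. Our last section follows the plan of \cite[Section 9]{BS24}, including the definition of $\cl_p$ and the Sylow argument.

\subsection{Organization}
Section \ref{s.alg} proves the algebraization theorem, and Section \ref{s.gr} proves Theorem \ref{t.gr}. Section \ref{s.gp} treats relative perfections of algebraic groups. Section \ref{s.cl} proves Theorem \ref{t.cl}.

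\begin{notation}
Rings and group schemes are commutative. Complete rings are separated. An \emph{algebraic group} is a group scheme of finite type over a field, not necessarily smooth. For an abelian group or sheaf $F$, we write $F[q]$ and $F/q$ for the kernel and cokernel of multiplication by $q$.
\end{notation}

\section{Algebraization of formal points}\label{s.alg}

Let $A$ be a ring, complete with respect to a finitely generated ideal $I$. The aim of this section is the following case of the theorem of Bhatt and Gabber.

\begin{theorem}\label{t.alg}
For every scheme $X$, the map $X(A)\to\varprojlim_n X(A/I^n)$ is bijective.
\end{theorem}

Every maximal ideal of $A$ contains $I$, so
\begin{equation}\label{e.jac}
\text{the only open subset of $\Spec A$ containing $V(I)$ is $\Spec A$.}
\end{equation}
This gives the injectivity in Theorem \ref{t.alg}. Indeed, the equalizer of two morphisms $\Spec A\to X$ is a closed subscheme of an open subscheme of $\Spec A$. If it contains every $\Spec A/I^n$, then it is closed by \eqref{e.jac}, and its ideal lies in $\bigcap_n I^n=0$.

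For $g\in A$, let $A\{g\}$ be the $I$-adic completion of $A[1/g]$. Since $I$ is finitely generated, this ring is complete and its reduction modulo $I^n$ is $(A/I^n)[1/g]$. Suppose that $g_1,g_2$ generate the unit ideal of $A$, and put
\[
A_1=A\{g_1\},\qquad A_2=A\{g_2\},\qquad A_{12}=A\{g_1g_2\}.
\]
The \v Cech sequences modulo $I^n$ are exact and have surjective transition maps. Their limit is an exact sequence
\begin{equation}\label{e.cech}
0\to A\to A_1\times A_2\to A_{12}\to0.
\end{equation}

\begin{lemma}\label{l.surj}
The map $\Spec A_1\sqcup\Spec A_2\to\Spec A$ is surjective.
\end{lemma}

\begin{proof}
Suppose that $\kappa$ is the residue field of a point outside the image. Then the rings $\kappa\otimes_AA_1$, $\kappa\otimes_AA_2$ and $\kappa\otimes_AA_{12}$ are zero. So is $\Tor_1^A(\kappa,A_{12})$, being a module over the last of them. Now \eqref{e.cech} gives $\kappa=0$, which is absurd.
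\end{proof}

\begin{lemma}\label{l.cartan}
Let $J_1\subset A_1$ and $J_2\subset A_2$ be finitely generated ideals that generate the same ideal $J_{12}$ of $A_{12}$. Let $x$ be a point of $\Spec A_1/IA_1$ outside $V(J_1)$. Then there is an $s\in A$, not vanishing at $x$, whose image in $A_i$ lies in $J_i$ for $i=1,2$.
\end{lemma}

\begin{proof}
We omit the maps $A_i\to A_{12}$ from the notation. An element $z\in J_{12}$ is an $A_{12}$-linear combination of elements of $J_1$, and $A_{12}/IA_{12}=(A_1/IA_1)[1/g_2]$. Clearing denominators, and then exchanging the indices, we find for large $n$ that
\begin{equation}\label{e.den}
g_2^nz\in J_1+IJ_{12},\qquad g_1^nz\in J_2+IJ_{12}.
\end{equation}
Since $g_1^n$ and $g_2^n$ generate the unit ideal of $A$, it follows that $J_{12}=J_1+J_2+IJ_{12}$. By iteration, every $z\in J_{12}$ is the sum in $A_{12}$ of a series $\sum_{r\ge0}(y_{1,r}+y_{2,r})$ with $y_{i,r}\in I^rJ_i$. Express $y_{i,r}$ through a fixed finite set of generators of $J_i$, with coefficients in $I^rA_i$. The coefficients can be summed in $A_i$, so $\sum_ry_{i,r}\in J_i$. Hence $J_{12}=J_1+J_2$.

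Choose $a\in J_1$ not vanishing at $x$. By \eqref{e.den}, for some $n$ the element $g_1^na$ lies in $J_2+IJ_{12}=J_2+IJ_1$. Thus there are $b\in IJ_1$ and $c\in J_2$ such that $g_1^na-b\in J_1$ and $c$ have the same image in $A_{12}$. By \eqref{e.cech} they come from one element $s\in A$. Its value at $x$ is that of $g_1^na$, which is nonzero.
\end{proof}

\begin{proposition}\label{p.glue}
Let $X$ be a quasi-compact quasi-separated scheme. If $f_1\in X(A_1)$ and $f_2\in X(A_2)$ have the same image in $X(A_{12})$, then they come from one element of $X(A)$.
\end{proposition}

\begin{proof}
Call $(s,U)$ a \emph{chart} if $s\in A$, $U\subset X$ is an affine open, and $f_i$ maps $\Spec A_i[1/s]$ into $U$ for $i=1,2$. Inverting $s$ in \eqref{e.cech}, we obtain a homomorphism
\[
\cO(U)\longrightarrow A_1[1/s]\times_{A_{12}[1/s]}A_2[1/s]=A[1/s].
\]
So a chart defines a morphism $D(s)\to X$ compatible with $f_1$ and $f_2$.

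The morphisms defined by two charts agree on the points of their common domain, by Lemma \ref{l.surj}. That domain is therefore covered by sets $D(t)$ which both morphisms send into one affine open. On $D(t)$ they coincide, because $A[1/t]\to A_1[1/t]\times A_2[1/t]$ is injective.

It remains to show that the sets $D(s)$ cover $\Spec A$. By \eqref{e.jac} it suffices to cover each $x\in V(I)$, and we may assume $x\in\Spec A_1/IA_1$. Choose an affine open $U$ containing $f_1(x)$. The ideal sheaf of $X\setminus U$ is the filtered union of its quasi-coherent subideals of finite type \cite[Tag 01PG]{Sta}. As $U$ is quasi-compact, one of these subideals has zero locus exactly $X\setminus U$. Let $J_i\subset A_i$ be the ideal that it generates through $f_i$. Lemma \ref{l.cartan} gives an $s$ such that $x\in D(s)$ and $(s,U)$ is a chart.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.alg}]
Only surjectivity is left. Let $\xi\in\varprojlim_nX(A/I^n)$, and write $\xi$ also for the underlying continuous map $V(I)\to X$.

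Suppose first that $X$ is quasi-compact and quasi-separated. Let $\mathfrak a$ be the set of $g\in A$ such that the restriction of $\xi$ to $D(g)$ comes from $X(A\{g\})$. It contains $g$ whenever $\xi$ maps $D(g)\cap V(I)$ into an affine open, so it lies in no maximal ideal. It is stable under multiplication by $A$.

It is also stable under addition. Let $g_1,g_2\in\mathfrak a$ and $B=A\{g_1+g_2\}$. Then $g_1,g_2$ generate the unit ideal of $B$, and the restrictions of $\xi$ come from points of $X(B\{g_1\})$ and $X(B\{g_2\})$. These agree in $X(B\{g_1g_2\})$ by injectivity, so they glue by Proposition \ref{p.glue}. The resulting point of $X(B)$ agrees with $\xi$ modulo each $I^n$, since it does so on an open covering. Thus $\mathfrak a$ is the unit ideal, and $\xi$ comes from $X(A)$.

For arbitrary $X$, cover $V(I)$ by finitely many principal opens $V_i$ such that $\xi(V_i)$ lies in an affine open $U_i$. Choose quasi-compact opens $W_{ij}=W_{ji}\subset U_i\cap U_j$ containing $\xi(V_i\cap V_j)$, with $W_{ii}=U_i$. Let $U_{ij}$ be the union of all the sets
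\[
W_{ii_1}\cap W_{i_1i_2}\cap\dots\cap W_{i_rj}\qquad(r\ge0).
\]
Only finitely many distinct sets occur. Each is quasi-compact by induction on $r$, since the last intersection takes place in the affine scheme $U_{i_r}$. As $U_{ij}=U_{ji}$ and $U_{ij}\cap U_{jl}\subset U_{il}$, we can glue the $U_i$ along the $U_{ij}$. This gives a quasi-compact quasi-separated scheme $X'\to X$ through which $\xi$ factors, and the first case applies to $X'$.
\end{proof}

\section{Greenberg transform: representability}\label{s.gr}

In this section $R$ ranges over relatively perfect $k$-algebras.

\begin{proposition}\label{p.digits}
The reduction map $h(R)\to R$ has a set-theoretic section $\tau$ that is functorial in $R$. It gives a functorial bijection
\[
R^{\N}\longrightarrow h(R),\qquad(a_i)_{i\ge0}\longmapsto\sum_{i\ge0}\tau(a_i)\pi^i.
\]
\end{proposition}

\begin{proof}
Write $(\A^1_k)^{\RP}=\Spec P$, and let $t\in P$ be the coordinate. For $a\in R$ there is a unique $k$-homomorphism $\varphi_a\colon P\to R$ sending $t$ to $a$. Choose a lift $\tilde t\in h(P)$ of $t$ and put $\tau(a)=h(\varphi_a)(\tilde t)$. This lifts $a$ and is functorial. The expansion exists and is unique because $h(R)$ is complete and has no $\pi$-torsion.
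\end{proof}

We call the $a_i$ the \emph{digits} of the sum.

\begin{lemma}\label{l.affine}
If $X$ is affine, then $F_X$ is represented by an affine relatively perfect $k$-scheme.
\end{lemma}

\begin{proof}
Define $X$ in $\A^\Lambda_{\cO_K}$, for some set $\Lambda$, by polynomials $f_\mu$. By Proposition \ref{p.digits}, the functor $R\mapsto h(R)^\Lambda$ is represented by the affine scheme $Y=(\A_k^{\Lambda\times\N})^{\RP}$. Each digit of each $f_\mu$ is a functorial map $Y(R)\to R$, hence a function on $Y$. Let $Z\subset Y$ be the closed subscheme defined by these functions. Then $F_X(R)=Z(R)=Z^{\RP}(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.gr}]
Let $g\in h(R)$ lift $\bar g\in R$. The natural map
\[
(h(R)/\pi^n)[1/g]\longrightarrow h(R[1/\bar g])/\pi^n
\]
is bijective, since it is so modulo $\pi$ and both sides are flat over $\cO_K/\pi^n$. Hence $R\mapsto X(h(R)/\pi^n)$ is a Zariski sheaf. By Theorem \ref{t.alg}, applied to $X$ and to $\Spec\cO_K$, the functor $F_X$ is the limit of these sheaves. So it is a Zariski sheaf too.

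Let $U\subset X$ be open. By \eqref{e.jac}, a point of $F_X(R)$ belongs to $F_U(R)$ exactly when its reduction $\Spec R\to X$ lands in $U$. Thus $F_U$ is an open subfunctor of $F_X$, and the $F_U$ with $U$ affine cover $F_X$. The schemes given by Lemma \ref{l.affine} therefore glue, along the open subschemes representing the $F_{U\cap U'}$, to a scheme representing $F_X$. It is relatively perfect because this property is local.
\end{proof}

\begin{remark}
The same proof works over any complete noetherian local ring $(A,\mathfrak m)$ with residue field $k$, in particular over an artinian one. Replace the elements $\pi^i$ by lifts of $k$-bases of the spaces $\mathfrak m^i/\mathfrak m^{i+1}$. Flatness and completeness of the canonical lifting again give unique expansions.
\end{remark}

\section{Relative perfections of algebraic groups}\label{s.gp}

In this section, sheaves are abelian sheaves on one of the sites $k_{\RP}$ and $k_{\RPS}$. The arguments are the same for both.

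For an algebraic group $H$ over $k$, let $H_n$ be its Weil restriction along the $n$-th power of the Frobenius of $k$. This is an algebraic group, smooth if $H$ is, and $H\mapsto H_n$ preserves kernels and closed immersions \cite[Section 7.6]{BLR90}. By Kato's construction \cite[Section 1]{Kat86}, the $H_n$ form a tower with affine transition homomorphisms, and
\[
H^{\RP}=\varprojlim_nH_n,\qquad(H_n)^{\RP}=H^{\RP}.
\]
Smooth surjections have sections \'etale locally. So for a smooth closed subgroup $B\subset H$ we have an equality of sheaves
\begin{equation}\label{e.quot}
(H/B)^{\RP}=H^{\RP}/B^{\RP}.
\end{equation}

\begin{lemma}\label{l.smooth}
An algebraic group $D$ has a smooth closed subgroup $D^\natural$ through which $D_n\to D$ factors for large $n$. In particular $(D^\natural)^{\RP}=D^{\RP}$.
\end{lemma}

\begin{proof}
If $R$ is relatively perfect, its Frobenius is the injective map $R\to R\otimes_kk^{1/p}\cong R$. So $R$ is reduced. It is geometrically reduced, since $R\otimes_kk^{1/p^n}\cong R$ as rings for all $n$.

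The images of the $D_n\to D$ form a decreasing sequence of closed subgroup schemes, which stabilizes at some $D^\natural$. The structure sheaf of $D^\natural$ embeds in the direct image of that of $D_n$ for all large $n$, hence in the direct image of that of $D^{\RP}$. So the algebraic group $D^\natural$ is geometrically reduced, that is, smooth.
\end{proof}

\begin{definition}
A sheaf is \emph{algebraic} if it is isomorphic to $H^{\RP}$ for an algebraic group $H$ over $k$.
\end{definition}

By Lemma \ref{l.smooth} we may take $H$ smooth. Then $H^{\RP}$ is an object of the site, so morphisms of algebraic sheaves are the same as homomorphisms of the representing group schemes.

The \emph{stalk} of a sheaf $F$ is $\varinjlim F(k')$, where $k'$ runs over the finite extensions of $k$ in $k^{\sep}$. It is exact in $F$. The stalk of $H^{\RP}$ is $H(k^{\sep})$, which is dense in $H$ when $H$ is smooth. Hence
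\begin{equation}\label{e.stalk}
\text{an algebraic sheaf with zero stalk is zero.}
\end{equation}

\begin{proposition}\label{p.alg}\mbox{}
\begin{enumerate}
\item\label{i.coker} The kernel, image and cokernel of a morphism of algebraic sheaves are algebraic. A monomorphism of algebraic sheaves is a closed immersion.
\item\label{i.aff} An algebraic sheaf killed by a power of $p$ is $H^{\RP}$ for a smooth affine algebraic group $H$.
\item\label{i.ext} Let $0\to F'\to E\to F\to0$ be an exact sequence of sheaves. If $F$ and $F'$ are algebraic and $F'$ is killed by a power of $p$, then $E$ is algebraic.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the standard results on finitely presented schemes over a limit \cite[Sections 8 and 11.2]{EGA}.

\eqref{i.coker} Let $\varphi\colon H^{\RP}\to H'^{\RP}$ be the morphism, with $H$ and $H'$ smooth. The homomorphism $\varprojlim H_r\to H'$ factors through a morphism $H_r\to H'$, which is a homomorphism for large $r$. Replacing $H$ by $H_r$, we may assume that $\varphi$ comes from a homomorphism $H\to H'$. Let $D$ be its kernel. Then $\varphi$ has kernel $D^{\RP}$.

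Choose $n$ such that $D_n\to D$ factors through $D^\natural$, and put $B=H_n/D_n$. This is a smooth closed subgroup of $H'_n$, and we have a commutative diagram
\[
\begin{CD}
H_n@>>>B@>>>H'_n\\
@VVV@VVV@VVV\\
H@>>>H/D^\natural@>>>H'.
\end{CD}
\]
After relative perfection the outer vertical arrows are isomorphisms. The top row shows that the image of $\varphi$ is contained in $B^{\RP}$. The bottom row gives the reverse inclusion, because $H^{\RP}\to(H/D^\natural)^{\RP}$ is an epimorphism by \eqref{e.quot}. So the image is $B^{\RP}$, which is a closed subscheme of $(H'_n)^{\RP}=H'^{\RP}$. By \eqref{e.quot} the cokernel is $(H'_n/B)^{\RP}$.

\eqref{i.aff} Write the sheaf as $H^{\RP}$ with $H$ smooth. A power of $p$ kills $H(k^{\sep})$, hence $H$. So the identity component of $H_{\bar k}$ has no nonzero abelian variety as a quotient, and $H$ is affine by Chevalley's theorem.

\eqref{i.ext} Write $F=H^{\RP}$ and $F'=H'^{\RP}$, with $H$ smooth and $H'$ smooth and affine. Over any object of the site, torsors under $H'$ and torsors under $F'$ are glued from trivial torsors on the same \'etale coverings by the same cocycles. The former are schemes, as $H'$ is affine. So the two kinds of torsors are equivalent, compatibly with pullbacks and contracted products.

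Thus $E$ is the sheaf of points of an $H'$-torsor $P$ over $H^{\RP}$. Its addition comes from a commutative and associative law $P\times P\to P$ that covers the addition of $H^{\RP}$ and is $H'$-equivariant in each variable. The torsor, the law and these identities are finitely presented data over the first three powers of $H^{\RP}=\varprojlim H_n$. They descend to a torsor $P'$ over some $H_n$, with a law having the same properties. Translation by a point of $P'$ is a map of torsors covering a translation of $H_n$, so it is an isomorphism. Hence $P'$ is an algebraic group. Finally, $P=P'\times_{H_n}H^{\RP}$ and $P'$ have the same points in relatively perfect schemes, so $E=P'^{\RP}$.
\end{proof}

\section{Nearby cycles and the cycle class map}\label{s.cl}

From now on $K$ has characteristic $0$. Let $\Omega^q$ be the sheaf $R\mapsto\Omega^q_R=R\otimes_k\Omega^q_k$ of absolute differential forms on $k_{\RPS}$. Let $d\Omega^q$ and $\Omega^q_{d=0}$ be the image and kernel of $d\colon\Omega^q\to\Omega^{q+1}$. Let $\nu(q)$ be the kernel of $C-1\colon\Omega^q_{d=0}\to\Omega^q$, where $C$ is the Cartier operator. We quote the following consequence of the computation of Bloch and Kato \cite{BK86}.

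\begin{theorem}[{\cite[Proposition 6.1]{KS19}}]\label{t.bk}
If $K$ contains a primitive $p$-th root of unity, then each $R^m\Psi(\Z/p\Z)$ has a finite filtration whose graded pieces are of the form $\Omega^q$, $d\Omega^q$ or $\nu(q)$, for various $q$.
\end{theorem}

\begin{proposition}\label{p.nearby}
For every finite $p$-primary Galois module $N$ over $K$, all the sheaves $R^m\Psi N$ are algebraic.
\end{proposition}

\begin{proof}
The sheaves $R^m\Psi N$ are killed by the order of $N$. By the long exact sequence and Proposition \ref{p.alg}, the class of modules for which the assertion holds is stable under extensions and direct summands.

Take a finite Galois extension $L/K$ that contains the $p$-th roots of unity and trivializes $N$. Let $M$ be the fixed field of a Sylow $p$-subgroup of $\Gal(L/K)$. Then $M$ contains the $p$-th roots of unity. Since $[M:K]$ is prime to $p$, the residue field $k'$ of $M$ is separable over $k$, and $N$ is a direct summand of $\Ind_M^KN$. Over $M$, the module $N$ is a successive extension of copies of $\Z/p\Z$, because $\Gal(L/M)$ is a $p$-group. We may therefore assume that $N=\Ind_M^K\Z/p\Z$.

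The sheaves $\Omega^q$ over $k'$ are relative perfections of vector groups. By Proposition \ref{p.alg} and Theorem \ref{t.bk}, the $m$-th nearby cycle sheaf of $\Z/p\Z$ over $M$ is $H^{\RP}$ for an affine algebraic group $H$ over $k'$. The ring $h(R)\otimes_{\cO_K}\cO_M$ is complete and flat over $\cO_M$, so it is the canonical lifting of $R\otimes_kk'$. Shapiro's lemma and sheafification over $k'$ now give a functorial map
\[
H^m(h(R)_K,N)=H^m(h(R)\otimes_{\cO_K}M,\Z/p\Z)\longrightarrow H(R\otimes_kk').
\]
The elements of its kernel and cokernel vanish \'etale locally on $\Spec(R\otimes_kk')$. Every \'etale covering of this scheme is refined by the pullback of an \'etale covering of $\Spec R$. Indeed, \'etale locally $R\otimes_kk'$ is a finite product of copies of $R$, and finitely many coverings have a common refinement. So the map becomes an isomorphism after sheafification in $R$. This says that $R^m\Psi N=(\Res_{k'/k}H)^{\RP}$.
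\end{proof}

Put $\Gamma=\Gr^{\RP}(\cG)$. For $j\ge1$, let $U^j(R)$ be the kernel of
\[
\Gamma(R)=\cG(h(R))\longrightarrow\cG(h(R)/\pi^j).
\]
This map is surjective, by smoothness and Theorem \ref{t.alg}. Coordinates on the formal group of $\cG$ identify $U^j(R)$ with $(\pi^jh(R))^{\oplus e}$, where $e=\dim G$. Thus $U^j$ is a sheaf on $k_{\RP}$, and
\begin{equation}\label{e.graded}
\Gamma/U^1=(\cG_k)^{\RP},\qquad U^j/U^{j+1}\cong(\mathbb G_a^e)^{\RP}.
\end{equation}

\begin{proposition}\label{p.modp}
Let $q=p^n$. If $\pi^j\in q^2\pi\cO_K$, then $U^j(R)\subset qU^1(R)$ for all relatively perfect $R$. The sheaf $\Gamma/q$ on $k_{\RP}$ is algebraic.
\end{proposition}

\begin{proof}
In the formal group, $[q](x)$ is $qx$ plus terms of degree at least two. Hence
\[
[q](q\pi x)=q^2\pi\bigl(x+\pi\theta(x)\bigr),
\]
where $\theta$ is a tuple of power series over $\cO_K$ with coefficients tending to zero. For $y\in h(R)^{\oplus e}$, the contraction $x\mapsto y-\pi\theta(x)$ has a fixed point $x$, and then $q^2\pi y=[q](q\pi x)$. This proves the first assertion.

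Let $\Gamma^0\subset\Gamma$ be the inverse image of the identity component of $\cG_k$. By \eqref{e.graded} and Proposition \ref{p.alg}\eqref{i.ext}, every $\Gamma^0/U^j$ is algebraic. So is $\Gamma^0/q$, which equals $(\Gamma^0/U^j)/q$ for large $j$. The quotient $\Phi=\Gamma/\Gamma^0$ is the \'etale group of components of $\cG_k$. The group $\Phi(k^{\sep})$ is finitely generated \cite[Proposition 3.5]{HN11}, so $\Phi[q]$ and $\Phi/q$ are finite \'etale. Now apply Proposition \ref{p.alg} to the exact sequence
\[
\Phi[q]\to\Gamma^0/q\to\Gamma/q\to\Phi/q\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.cl}]
\eqref{i.rep} Combine Propositions \ref{p.nearby} and \ref{p.alg}\eqref{i.aff}.

\eqref{i.map} The Kummer sequence $0\to G[p^n]\to G\to G\to0$ gives functorial homomorphisms
\[
\cG(h(R))\to G(h(R)_K)\to H^1(h(R)_K,G[p^n]).
\]
Restriction from $k_{\RP}$ to $k_{\RPS}$ is exact, so these define a morphism
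\[
\cl_{p,n}\colon\Gamma/p^n\longrightarrow R^1\Psi(G[p^n])
\]
of sheaves on $k_{\RPS}$. Both sides are algebraic and killed by $p^n$. Hence $\cl_{p,n}$ is a homomorphism of affine relatively perfect group schemes. These homomorphisms are compatible with the projections on the left and with $p\colon G[p^{n+1}]\to G[p^n]$ on the right. Their limit $\cl_p^\wedge$ is again a homomorphism of affine relatively perfect group schemes. Define $\cl_p$ as its composite with $\Gamma\to\varprojlim\Gamma/p^n$. The latter is a morphism of schemes, since both sides are objects of $k_{\RP}$.

\eqref{i.pts} The ring $h(k^{\sep})$ is the valuation ring of $\hat K^{\ur}$. N\'eron models commute with base change to this ring \cite[Section 10.1, Proposition 3]{BLR90}, so $\Gamma(k^{\sep})=G(\hat K^{\ur})$. The group of $k^{\sep}$-points of $R^1\Psi(G[p^n])$ is its stalk
\[
H^1(K^{\ur},G[p^n])=H^1(\hat K^{\ur},G[p^n]).
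\]
The $n$-th component of $\cl_p$ and the Kummer map are thus two homomorphisms from $G(\hat K^{\ur})$ to this group. By construction they agree on $G(K^{\ur})$. By Proposition \ref{p.modp}, both vanish on $U^j(k^{\sep})$ for large $j$. These two subgroups generate $G(\hat K^{\ur})$: a point of $\cG$ modulo $\pi^j$ is defined over a finite unramified extension of $\cO_K$, and lifts to it by smoothness. So the two homomorphisms are equal. The limit of their targets is $H^1(\hat K^{\ur},T_pG)$, because the groups $H^0(\hat K^{\ur},G[p^n])$ are finite.

\eqref{i.imm} By the N\'eron property, the stalk of $\Gamma$ is $G(K^{\ur})$. So the stalk of $\cl_{p,n}$ is the first map in the exact sequence
\[
0\to G(K^{\ur})/p^n\to H^1(K^{\ur},G[p^n])\to H^1(K^{\ur},G)[p^n]\to0.
\]
By \eqref{e.stalk} and Proposition \ref{p.alg}\eqref{i.coker}, $\cl_{p,n}$ is a closed immersion. So is $\cl_p^\wedge$, since a filtered colimit of surjective ring maps is surjective.

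Let $C_n$ be the cokernel of $\cl_{p,n}$. It is algebraic with stalk $H^1(K^{\ur},G)[p^n]$, and $C_{n+1}\to C_n$ is multiplication by $p$ on stalks. Suppose that $G$ is a torus. By Hilbert's Theorem 90, the degree of a splitting field kills $H^1(K^{\ur},G)$. Let $p^a$ be the $p$-part of this degree. The image of $C_{n+a}\to C_n$ has zero stalk, so it is zero by \eqref{e.stalk}. Hence $R^1\Psi(G[p^{n+a}])\to R^1\Psi(G[p^n])$ factors through the closed subgroup $\Gamma/p^n$ for every $n$. The limit of these factorizations is inverse to $\cl_p^\wedge$.
\end{proof}

\end{document}
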